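\documentclass[11pt,reqno]{amsproc}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\p{\partial}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lcal}{\mathcal{L}}

\title[Euler-length regularity by the maximum principle]{Euler-length regularity for axisymmetric Navier-Stokes by the maximum principle}
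\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantin, Ignatova, and Vicol proved that an axisymmetric suitable weak solution of the 3D Navier-Stokes equations, smooth for $t<0$, is regular at $(0,0)$ if $|u|\leq C\ell(t)/|t|$ and $|\nabla^2u|\leq C/(|t|\ell(t))$ for an Euler length $\ell(t)\gg|t|^{1/2}$. We give a short direct proof. Once partial regularity has provided a regular annulus, the only tools are the parabolic maximum principle and a mean value inequality. There is no blow-up argument and no enstrophy estimate. The same method shows that it is enough to bound the radial velocity and the potential vorticity, with no H\"older assumption on the vorticity and no doubling condition on $\ell$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

It is not known whether axisymmetry prevents blowup for the unforced 3D Navier-Stokes equations
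\begin{equation}
\label{eq:nse}
\p_t u+(u\cdot\nabla)u-\Delta u+\nabla\pi=0\,,\qquad \dv u=0\,.
\end{equation}
Constantin, Ignatova, and Vicol~\cite{CIV} recently excluded a class of Type~II axisymmetric singularities, whose length scale is larger than the parabolic one. The purpose of this paper is to give an elementary proof of their theorem.

Let $B(\rho)\subset\RR^3$ be the open ball of radius $\rho$ about the origin, and let $Q=B(1)\times(-1,0)$. Our standing assumption is that $(u,\pi)$ is a suitable weak solution of~\eqref{eq:nse} in $Q$, in the sense of~\cite{CKN} with $\pi\in L^{3/2}(Q)$, that it is axisymmetric, and that it is smooth in the open set $Q$. In particular, $u\in L^\infty(-1,0;L^2(B(1)))$. In cylindrical coordinates we write
\[
u=b+u_\theta e_\theta\,,\qquad b=u_re_r+u_ze_z\,,\qquad \omega_\theta=\p_zu_r-\p_ru_z\,.
\]
A point $(x_0,0)$ with $x_0\in B(1)$ is \emph{regular} if $u$ is bounded on $B(x_0,\rho)\times(-\rho^2,0)$ for some $\rho>0$. Otherwise it is \emph{singular}.

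\subsection{Main result}
The following definition and theorem are from~\cite[Definition~1.1 and Theorem~1.2]{CIV}.

\begin{definition}[{\bf Euler length}]
\label{def:length}
An \emph{Euler length} is a continuous non-increasing function $\ell\colon(-1,0)\to(0,\infty)$, with $\ell(2t)\leq D\ell(t)$ on $(-1/2,0)$ for some constant $D$, such that
\begin{equation}
\label{eq:length}
\ell(t)\to0\qquad\mbox{and}\qquad \eps(t):=\frac{|t|}{\ell(t)^2}\to0\qquad\mbox{as }t\uparrow0\,.
\end{equation}
\end{definition}

\begin{theorem}[{\bf Local regularity at an Euler length}]
\label{thm:main}
Let $(u,\pi)$ be an axisymmetric suitable weak solution of~\eqref{eq:nse} which is smooth in $Q$, and let $\ell$ be an Euler length. If there are constants $C_0,C_2$ such that
\begin{equation}
\label{eq:hyp}
\norm{u(\cdot,t)}_{L^\infty(B(1))}\leq C_0\frac{\ell(t)}{|t|}\,,
\qquad
\norm{\nabla^2u(\cdot,t)}_{L^\infty(B(1))}\leq \frac{C_2}{|t|\ell(t)}
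\end{equation}
for all $t\in(-1,0)$, then $(0,0)$ is a regular point.
\end{theorem}

\begin{remark}
Our proof does not use the doubling condition. In Theorem~\ref{thm:weak} we also weaken~\eqref{eq:hyp} to
\[
|u_r|\leq C\frac{\ell(t)}{|t|}\,,\qquad \Big|\frac{\omega_\theta}{r}\Big|\leq\frac{C}{|t|\ell(t)}\,.
\]
This contains the sharper form~\cite[Theorem~5.1]{CIV} of the result, which assumes in addition a bound on the whole velocity and a H\"older bound on $\omega_\theta$.
\end{remark}

\subsection{Prior results}
Axisymmetric flows without swirl are regular, by the work of Ladyzhenskaya~\cite{Lad} and of Ukhovskii and Yudovich~\cite{UY}. With swirl, Type~I singularities were ruled out by Chen, Strain, Tsai, and Yau~\cite{CSTY1,CSTY2}, by Koch, Nadirashvili, Seregin, and \v{S}ver\'ak~\cite{KNSS}, and by Seregin and \v{S}ver\'ak~\cite{SS}. Criteria which involve only the negative part of $u_r$ include those of Kubica~\cite{Kubica} and of Zhang~\cite{Zhang}; the latter compares the circulation $ru_\theta$ with a barrier which depends only on $r$ and $t$. Seregin~\cite{Seregin} studied Type~II scenarios by means of the Euler scaling, and observed that a bounded circulation disappears under this scaling.

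The proof of Theorem~\ref{thm:main} in~\cite{CIV} first shows that $|t|\,|\nabla b|\to0$, by contradiction. The solution is rescaled to an ancient limit, in two cases according to the position of the axis. A weak transport equation is derived for the limiting vorticity and is integrated along characteristics, and Liouville's theorem is applied. Regularity is then obtained from a localized enstrophy estimate and the Ladyzhenskaya-Prodi-Serrin criterion. An anisotropic version of this argument is given in~\cite{CIVb}.

From~\cite{CIV} we keep the division of the proof into a smallness statement and a regularity statement, the regular annulus with the resulting bound on the circulation, and the idea of applying the maximum principle to the swirl multiplied by a small power of $|t|$. Everything we need is proved below, apart from the standard axisymmetric identities, the classical maximum principle, and the two classical facts (F1) and (F2) of Section~\ref{sec:annulus}, which are also used in~\cite{CIV}.

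\subsection{Main ideas of the proof}
We work with the three quotients
\[
V=\frac{u_r}{r}\,,\qquad \Phi=\frac{u_\theta}{r}\,,\qquad \Omega=\frac{\omega_\theta}{r}\,,
\]
as in Hou and Li~\cite{HouLi}, and we regard them as functions on $\RR^5$, as in~\cite{KNSS}. They satisfy
\begin{equation}
\label{eq:system}
\Lcal\Phi=-2V\Phi\,,\qquad \Lcal\Omega=2\Phi\,\p_z\Phi\,,\qquad \Delta_5V=\p_z\Omega\,,
\end{equation}
where $\Delta_5=\p_r^2+\frac3r\p_r+\p_z^2$ and $\Lcal=\p_t+u_r\p_r+u_z\p_z-\Delta_5$.

The first part of the proof shows that $|t|V\to0$. Let $K=1/(|t|\ell)$. The Hessian bound gives $|\nabla\Phi|\leq CK$, and the bound on the circulation gives $|\Phi|\leq Cr^{-2}$. Together they imply $|\Phi|\leq CK^{2/3}$. The source in the equation for $\Omega$ is thus at most $CK^{5/3}$, and its time integral is at most $C\eps^{1/3}K$. Hence $\Omega=o(K)$, which improves on the hypothesis, and the third equation in~\eqref{eq:system} transfers this gain to $V$.

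The second part rests on the pointwise inequality
\begin{equation}
\label{eq:key}
\Lcal\big(\pm\Omega+|t|^{1/2}\Phi^2\big)\leq-4|t|^{1/2}\,V\Phi^2\,,
\end{equation}
whose right side contains no derivative of the swirl. When $|t|V$ is small, $\Phi$ grows at most like a small power of $1/|t|$. The right side of~\eqref{eq:key} is then integrable in time, so that $\Omega$ is bounded, and the boundedness of $u$ follows. Adding the square of a solution in order to absorb a gradient term is Bernstein's classical device, and integral estimates which couple $\Omega$ with the swirl are well known~\cite{CFZ,LZ}. We have not found~\eqref{eq:key} in the literature.

\subsection*{Organization of the paper}
Section~\ref{sec:aux} contains the identities~\eqref{eq:system} and~\eqref{eq:key}, the regular annulus, and the mean value inequality. The two parts of the proof of Theorem~\ref{thm:main} are given in Sections~\ref{sec:small} and~\ref{sec:regular}. Section~\ref{sec:weak}, which is not needed for Theorem~\ref{thm:main}, treats the weaker hypotheses.

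\section{Axisymmetric identities and auxiliary results}
\label{sec:aux}
This section uses only the standing assumption on $(u,\pi)$.

\subsection{Axisymmetric identities}
At the point $(r,0,z)$ the functions $u_r$, $u_\theta$, $\omega_\theta$ are equal to the Cartesian expressions $u_1$, $u_2$, $\p_3u_1-\p_1u_3$. By symmetry these vanish at $r=0$. Therefore
\begin{equation}
\label{eq:quotients}
(V,\Phi,\Omega)(r,z,t)=\int_0^1\p_1\big(u_1,\,u_2,\,\p_3u_1-\p_1u_3\big)(\sigma r,0,z,t)\,d\sigma\,.
\end{equation}
It is standard that $V$, $\Phi$, $\Omega$, and $u_z$ are smooth functions of $(r^2,z,t)$; see e.g.~\cite{LiuWang}. We may thus view them as smooth functions of $t$ and of $X=(X',z)\in\RR^4\times\RR$, with $r=|X'|$ and $|X|=|x|$. In these variables $\Delta_5$ is the Laplacian, and $\Lcal$ is the heat operator with the smooth drift $(VX',u_z)$.

The azimuthal components of the momentum and vorticity equations, and the condition $\dv u=0$, give
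\begin{align*}
(\p_t+b\cdot\nabla+V)u_\theta&=(\Delta-r^{-2})u_\theta\,,\\
(\p_t+b\cdot\nabla-V)\omega_\theta&=(\Delta-r^{-2})\omega_\theta+r^{-1}\p_z(u_\theta^2)\,,\\
\p_z\omega_\theta&=(\Delta-r^{-2})u_r\,.
\end{align*}
Since $(\Delta-r^{-2})(rf)=r\Delta_5f$ and $b\cdot\nabla(rf)=r(b\cdot\nabla f+Vf)$ for axisymmetric scalars $f$, division by $r$ yields~\eqref{eq:system}. The first equation also shows that the circulation $\Gamma=ru_\theta=r^2\Phi$ obeys
\begin{equation}
\label{eq:Gamma}
\p_t\Gamma+b\cdot\nabla\Gamma=\Delta\Gamma-\frac2r\p_r\Gamma\qquad\mbox{for }r>0\,.
\end{equation}

\begin{lemma}[{\bf Absorbing the swirl source}]
\label{lem:key}
The functions $G_\pm:=\pm\Omega+|t|^{1/2}\Phi^2$ satisfy $\Lcal G_\pm\leq-4|t|^{1/2}V\Phi^2$ and $|\Omega|\leq\max\{G_+,G_-\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:system} we have $\Lcal(\Phi^2)=-4V\Phi^2-2|\nabla\Phi|^2$. With $\lambda=|t|^{1/2}$, so that $\lambda'=-1/(2\lambda)$, we obtain
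\[
\Lcal G_\pm+4\lambda V\Phi^2
=\pm2\Phi\,\p_z\Phi-\frac{\Phi^2}{2\lambda}-2\lambda|\nabla\Phi|^2
=-2\lambda(\p_r\Phi)^2-2\lambda\Big(\p_z\Phi\mp\frac{\Phi}{2\lambda}\Big)^2\leq0\,.
\]
The second assertion is clear.
\end{proof}

\subsection{A regular annulus and the maximum principle}
\label{sec:annulus}
We recall two classical facts about suitable weak solutions.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item The set of $x\in B(1)$ such that $(x,0)$ is singular has one-dimensional Hausdorff measure zero~\cite{CKN,Lin,LS}.
\item If $(x_0,0)$ is regular, then $\nabla u$ and $\nabla^2u$ are bounded on $B(x_0,\rho)\times(-\rho^2,0)$ for some $\rho>0$. This goes back to Serrin~\cite{Serrin}; see~\cite[Section~2]{SS} for the statement up to the final time.
\end{enumerate}

\begin{lemma}[{\bf A regular annulus}]
\label{lem:annulus}
There are $0<d<R<1$ and $t_0\in(-1,0)$ such that $u$, $V$, $\Phi$, and $\Omega$ are bounded on $\{R-d\leq|x|\leq R\}\times[t_0,0)$. Moreover, for some constant $C_\Gamma$,
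\begin{equation}
\label{eq:circulation}
r^2|\Phi|\leq C_\Gamma\qquad\mbox{on }\overline{B(R)}\times[t_0,0)\,.
\end{equation}
\end{lemma}

\begin{proof}
The map $x\mapsto|x|$ is Lipschitz, so by (F1) there is $R\in(0,1)$ such that $(x,0)$ is regular whenever $|x|=R$. We cover this sphere by finitely many of the balls in (F2), and obtain $d\in(0,R/2)$ and $t_0$ such that $u$, $\nabla u$, $\nabla^2u$ are bounded for $R-2d\leq|x|\leq R$ and $t_0\leq t<0$. On the thinner annulus $R-d\leq|x|\leq R$, the three quotients are then bounded by their definition if $r\geq d$, and by~\eqref{eq:quotients} if $r<d$.

The function $\Gamma$ vanishes on the axis, and it is bounded on $\p B(R)\times[t_0,0)$ and on $\overline{B(R)}\times\{t_0\}$. The maximum principle for~\eqref{eq:Gamma} in $B(R)\cap\{r>0\}$ gives~\eqref{eq:circulation}.
\end{proof}

We fix $R$ and $d$ from now on, and note that the lemma remains true if $t_0$ is increased. We write $\norm{f(t)}$ for the supremum of $|f(\cdot,t)|$ over $B(R)$. Constants $C$ may depend on the solution, but not on $x$, on $t$, or on the parameters $h$ and $\Lambda$ used below.

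The maximum principle for $\Lcal$ will be applied in the following form. Let $t_1\in[t_0,0)$, and let $f$ be a smooth function of $(r^2,z,t)$ on $\overline{B(R)}\times[t_1,0)$ which is bounded on $\p B(R)\times[t_1,0)$. If $c(r,z,t)\geq0$ and $g(t)\geq0$ are continuous, then
\begin{equation}
\label{eq:MP}
\Lcal f+cf\leq g\qquad\Longrightarrow\qquad f(\cdot,t)\leq C+\int_{t_1}^tg(s)\,ds\quad\mbox{for }t\in[t_1,0)\,.
\end{equation}
Indeed, if $C\geq0$ bounds $f$ on the parabolic boundary, then $f-C-\int_{t_1}^tg$ is a subsolution of $\Lcal+c$ in a ball of $\RR^5$, with nonpositive boundary values. In every use of~\eqref{eq:MP}, the bound on $\p B(R)$ comes from Lemma~\ref{lem:annulus}.

\subsection{A mean value inequality}
We denote by $\fint_{B(X,\rho)}$ the average over a ball of $\RR^n$.

\begin{lemma}[{\bf Mean value inequality}]
\label{lem:mean}
If $f$ and the vector field $F$ are smooth on $\overline{B(X,h)}\subset\RR^n$, and $\Delta f=\dv F$, then
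\[
|f(X)|\leq\fint_{B(X,h)}|f|+\int_0^h\Big(\fint_{B(X,\rho)}|F|\Big)\,d\rho\,.
\]
\end{lemma}

\begin{proof}
Let $m(\rho)=\fint_{B(X,\rho)}f$, so that $m(0^+)=f(X)$ and $\rho\,m'(\rho)=\fint_{B(X,\rho)}\nabla f(Y)\cdot(Y-X)\,dY$. The field $\nabla f-F$ is divergence free, and $Y-X$ is the gradient of $\frac12(|Y-X|^2-\rho^2)$, which vanishes on $\p B(X,\rho)$. We may therefore replace $\nabla f$ by $F$ in the last integral. Thus $|m'(\rho)|\leq\fint_{B(X,\rho)}|F|$, and we integrate in $\rho$.
\end{proof}

We deduce a local version of the familiar control of $u_r/r$ by $\Omega$ (cf.~\cite{SY}). Only the case $\beta=0$ is needed for Theorem~\ref{thm:main}.

\begin{corollary}[{\bf A bound for $u_r/r$}]
\label{cor:V}
For $t\in[t_0,0)$, $0<h\leq d$, and $0\leq\beta\leq1/2$,
\begin{equation}
\label{eq:V}
\norm{V(t)}\leq C\Big(1+h^{-1}\norm{u_r(t)}+h^{1-\beta}\norm{r^\beta\Omega(t)}\Big)\,.
\end{equation}
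\end{corollary}

\begin{proof}
For $R-d\leq|X|\leq R$ we use Lemma~\ref{lem:annulus}. For $|X|<R-d$ we apply Lemma~\ref{lem:mean} in $\RR^5$ to $\Delta_5V=\dv(\Omega e_z)$, with $|V|\leq r^{-1}\norm{u_r}$ and $|\Omega|\leq r^{-\beta}\|r^\beta\Omega\|$. It remains to note that $\fint_{B(X,\rho)}r^{-\kappa}\leq C\rho^{-\kappa}$ for $0\leq\kappa\leq1$. This holds because $B(X,\rho)$ lies in the product of a ball of radius $\rho$ in $\RR^4$ and an interval of length $2\rho$, and the integral of $|Y'|^{-\kappa}$ over any such ball in $\RR^4$ is at most $C\rho^{4-\kappa}$.
\end{proof}

\section{Smallness of the radial strain}
\label{sec:small}

\begin{proposition}[{\bf Smallness of $u_r/r$}]
\label{prop:small}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}
\label{eq:small}
\lim_{t\uparrow0}|t|\,\norm{V(t)}=0\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $K(t)=1/(|t|\ell(t))$. We increase $t_0$ so that $\ell\leq d^3$ on $[t_0,0)$. On this interval $K\geq d^{-3}>1$.

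\emph{Step 1: the swirl.}
Differentiating~\eqref{eq:quotients} and using~\eqref{eq:hyp}, we find $|\p_r\Phi|+|\p_z\Phi|\leq CK$. For $|x|\leq R-d$ we move away from the axis by the distance $h=K^{-1/3}\leq d$, and we use~\eqref{eq:circulation}:
\[
|\Phi(r,z,t)|\leq|\Phi(r+h,z,t)|+CKh\leq C_\Gamma h^{-2}+CKh\leq CK^{2/3}\,.
\]
On the rest of $B(R)$ the same bound follows from Lemma~\ref{lem:annulus}.

\emph{Step 2: the potential vorticity.}
By~\eqref{eq:system} and \emph{Step~1} we have $|\Lcal\Omega|\leq CK^{5/3}$. We apply~\eqref{eq:MP} to $\pm\Omega$. Since $\ell(s)\geq\ell(t)$ for $s\leq t$, we obtain
\[
\norm{\Omega(t)}\leq C+\frac{C}{\ell(t)^{5/3}}\int_{t_0}^t\frac{ds}{|s|^{5/3}}\leq\frac{C}{|t|^{2/3}\ell(t)^{5/3}}=C\,\frac{\eps(t)^{1/3}}{|t|\ell(t)}\,.
\]

\emph{Step 3: the radial strain.}
Fix $\Lambda\geq1$. For $t$ close to zero we may take $h=\Lambda\ell(t)$ and $\beta=0$ in~\eqref{eq:V}. The velocity bound in~\eqref{eq:hyp} and \emph{Step~2} give
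\[
|t|\,\norm{V(t)}\leq C\big(|t|+\Lambda^{-1}+\Lambda\,\eps(t)^{1/3}\big)\,.
\]
We let $t\uparrow0$, using~\eqref{eq:length}, and then $\Lambda\to\infty$.
\end{proof}

\section{The local regularity conclusion}
\label{sec:regular}
The next statement does not involve the length $\ell$.

\begin{proposition}[{\bf A one-sided bound on $u_r/r$ implies regularity}]
\label{prop:regular}
Suppose that for some $t_1\in[t_0,0)$ we have $V\geq-1/(16|t|)$ on $B(R)\times[t_1,0)$. Then $u$ is bounded on $B(R)\times[t_1,0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: slow growth of the swirl.}
By~\eqref{eq:system}, the functions $f=\pm|t|^{1/8}\Phi$ solve $\Lcal f+cf=0$ with $c=2V+1/(8|t|)\geq0$. Hence~\eqref{eq:MP} gives $|\Phi|\leq C|t|^{-1/8}$.

\emph{Step 2: the potential vorticity is bounded.}
By Lemma~\ref{lem:key} and \emph{Step~1},
\[
\Lcal G_\pm\leq\tfrac14|t|^{-1/2}\Phi^2\leq C|t|^{-3/4}\,.
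\]
The right side is integrable up to $t=0$. By~\eqref{eq:MP} we have $G_\pm\leq C$, and therefore $|\omega_\theta|\leq|\Omega|\leq C$.

\emph{Step 3: the velocity is bounded.}
Since $\dv b=0$ and $\curl b=\omega_\theta e_\theta$, each Cartesian component of $b$ solves $\Delta b_i=\dv(e_i\times\omega_\theta e_\theta)$. For $|x|<R-d$, Lemma~\ref{lem:mean} in $\RR^3$ with $h=d$ yields
\[
|b_i(x,t)|\leq Cd^{-3/2}\norm{u(\cdot,t)}_{L^2(B(R))}+d\norm{\omega_\theta(t)}\leq C\,.
\]
Together with Lemma~\ref{lem:annulus}, this shows that $b$ is bounded on $B(R)\times[t_1,0)$. Now~\eqref{eq:V}, with $h=d$ and $\beta=0$, gives $|V|\leq M$ for some constant $M$. Finally, we apply~\eqref{eq:MP} to $f=\pm e^{-2Mt}\Phi$, for which $\Lcal f+2(M+V)f=0$, and obtain $|u_\theta|\leq|\Phi|\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:small}, the hypothesis of Proposition~\ref{prop:regular} holds for $t_1$ close to zero. Thus $u$ is bounded on $B(R)\times[t_1,0)$, and $(0,0)$ is regular.
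\end{proof}

\section{Weaker vorticity assumptions}
\label{sec:weak}
The Hessian bound was used only to control the derivatives of $\Phi$ in the proof of Proposition~\ref{prop:small}. Lemma~\ref{lem:key} allows us to do without them.

\begin{theorem}[{\bf Local regularity under bounds on $u_r$ and $\Omega$}]
\label{thm:weak}
Let $(u,\pi)$ be as in Theorem~\ref{thm:main}, and let $\ell\colon(-1,0)\to(0,\infty)$ be a non-increasing function which satisfies~\eqref{eq:length}. If there are constants $C_0,C_H$ such that
\begin{equation}
\label{eq:hyp:weak}
\norm{u_r(\cdot,t)}_{L^\infty(B(1))}\leq C_0\frac{\ell(t)}{|t|}\,,
\qquad
\norm{\Omega(\cdot,t)}_{L^\infty(B(1))}\leq\frac{C_H}{|t|\ell(t)}
\end{equation}
for all $t\in(-1,0)$, then $(0,0)$ is a regular point.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:regular}, it suffices to prove~\eqref{eq:small}. We increase $t_0$ so that $\ell\leq d$ on $[t_0,0)$. Taking $h=\ell(t)$ and $\beta=0$ in~\eqref{eq:V}, we obtain $\norm{V(t)}\leq C_1/|t|$ on $[t_0,0)$ for some constant $C_1$. From now on $\beta=1/(2C_1+2)$.

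\emph{Step 1: a barrier.}
Fix $t_1\in(t_0,0)$ and let $\ell_1=\ell(t_1)$. For $t\in[t_0,t_1]$ and $r>0$ define
\[
\delta(t)=|t|^{3/8}\ell_1^{1/4}\,,\qquad H(r,t)=\frac{1}{|t|\ell_1}\Big(\frac{\delta(t)}{r}\Big)^\beta\,.
\]
Since $|t|$, $\ell_1$, and $r$ are less than one, we have $H\geq1$ on $\overline{B(R)}$. By the choice of $\beta$,
\begin{equation}
\label{eq:barrier}
\Lcal H=\Big(\frac{1-3\beta/8}{|t|}-\beta V+\frac{\beta(2-\beta)}{r^2}\Big)H\geq\frac{H}{2|t|}\,.
\end{equation}

\emph{Step 2: comparison.}
Where $r\leq\delta(t)$, the hypothesis~\eqref{eq:hyp:weak} and $\ell(t)\geq\ell_1$ give $|\Omega|\leq C_HH$. Where $r\geq\delta(t)$, the bound~\eqref{eq:circulation} and Lemma~\ref{lem:key} give
\begin{equation}
\label{eq:source}
|t|^{1/2}\Phi^2\leq\frac{C_\Gamma^2}{|t|\ell_1}\Big(\frac{\delta(t)}{r}\Big)^4\leq C_\Gamma^2H\,,
\qquad
\Lcal G_\pm\leq\frac{4C_1C_\Gamma^2}{|t|}\,H\,.
\end{equation}
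Choose $N$ larger than $8C_1C_\Gamma^2$, than $C_H+C_\Gamma^2$, and than the suprema of $G_\pm$ on $\p B(R)\times[t_0,0)$ and on $\overline{B(R)}\times\{t_0\}$. This choice is independent of $t_1$. Consider $G_\pm-NH$ on the compact set
\[
\{(x,t)\colon|x|\leq R,\ t_0\leq t\leq t_1,\ r\geq\delta(t)\}\,.
\]
It is nonpositive where $|x|=R$, where $t=t_0$, and where $r=\delta(t)$. At a positive maximum we would therefore have $\Lcal(G_\pm-NH)\geq0$, which contradicts~\eqref{eq:barrier} and~\eqref{eq:source}. Hence $G_\pm\leq NH$ on this set, and so $|\Omega|\leq NH$ on both sides of $r=\delta(t)$. Since $\delta(t_1)=\eps(t_1)^{3/8}\ell_1$ and $t_1$ is arbitrary, we conclude that
\[
\norm{r^\beta\Omega(t)}\leq N\,\frac{\eps(t)^{3\beta/8}}{|t|\,\ell(t)^{1-\beta}}\qquad\mbox{for all }t\in(t_0,0)\,.
\]

\emph{Step 3: the radial strain.}
For fixed $\Lambda\geq1$ and $t$ close to zero, estimate~\eqref{eq:V} with $h=\Lambda\ell(t)$ yields
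\[
|t|\,\norm{V(t)}\leq C\big(|t|+\Lambda^{-1}+\Lambda^{1-\beta}\eps(t)^{3\beta/8}\big)\,.
\]
Letting $t\uparrow0$ and then $\Lambda\to\infty$, we obtain~\eqref{eq:small}.
\end{proof}

\end{document}
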